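\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{The lazy cop number can be linear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Lazy Cops and Robbers, introduced by Offner and Ojakian, only one cop may move per turn. We show that the largest lazy cop number of a connected graph on $n$ vertices is $\Theta(n)$. Linearly many cops are needed on every bounded degree expander of large girth without leaves, and on random cubic graphs, even if any fixed number of cops may move per turn. When $m\leq n^{1/2-\varepsilon}$ cops may move per turn, we show that the largest cop number is $\Omega(n/m)$ and $O(n/m^{1/7})$. In particular, $o(n)$ cops suffice on all connected graphs if and only if $m\to\infty$.
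\end{abstract}

\maketitle

\section{Introduction}

The cop number $c(G)$ of a graph is the number of cops needed to catch a robber who moves along its edges at the same speed as they do. The basic extremal problem is to find how large it can be for a connected graph on $n$ vertices. Meyniel conjectured that the answer is $O(\sqrt n)$, see \cite{Fra87}, and Erde \cite{Erd26} recently proved the bound $n^{3/4+o(1)}$. Offner and Ojakian \cite{OO14} introduced versions of the game that limit how many cops may move at once. In this work, we solve the extremal problem, up to a constant factor, for every fixed limit.

Write $c_m(G)$ for the cop number when at most $m$ cops move per turn, and $c_m(n)$ for its maximum over connected graphs on $n$ vertices. The most studied case is the \emph{lazy cop number} $c_1(G)$; for recent work on $m=2$ see \cite{LS26}. Bal, Bonato, Kinnersley and Pra{\l}at \cite{BBKP15} showed that the hypercube on $n$ vertices has lazy cop number $\Omega(n/(\log n)^{5/2+\varepsilon})$, so Meyniel's bound fails for lazy cops. Hypercubes still have lazy cop number $o(n)$ by \cite{OO14}, as do the random graphs of polynomial degree studied in \cite{BBKP16}. To our knowledge, it was not known whether $o(n)$ lazy cops always suffice. We show that they do not.

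\begin{theoremA}[Corollary \ref{cor:random} and Theorem \ref{thm:dense}]\label{thmA:linear}
For every fixed $m\geq 1$ we have $c_m(n)=\Theta(n)$. For every fixed $d\geq 3$, a random $d$-regular graph $G$ on $n$ vertices satisfies $c_m(G)=\Theta(n)$ with probability tending to $1$.
\end{theoremA}

The same random graphs have ordinary cop number $O(\sqrt n)$ by a theorem of Pra{\l}at and Wormald \cite{PW19}. We use randomness only to obtain expansion and few short cycles.

\begin{theoremA}[Theorem \ref{thm:expander}]\label{thmA:expander}
For all $\Delta$ and $h>0$ there is a constant $K$ such that, for all $m\geq1$, every graph $G$ on $n$ vertices with degrees between $2$ and $\Delta$, edge expansion at least $h$ and girth greater than $K\log_2(2m)$ satisfies $c_m(G)>n/(2m)^K$.
\end{theoremA}

Letting the degree grow with $m$ gives a better dependence on $m$. We also prove an upper bound for all graphs, which shows that the dependence is polynomial.

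\begin{theoremA}[Theorems \ref{thm:dense} and \ref{thm:upper}]\label{thmA:tradeoff}
For every $\varepsilon>0$ there is a constant $K$ such that for $1\leq m\leq n^{1/2-\varepsilon}$,
\[
\frac{n}{Km}\leq c_m(n)\leq \frac{Kn}{m^{1/7}} .
\]
\end{theoremA}

Since $c_m(n)$ is non-increasing in $m$, this identifies exactly when a sublinear bound holds.

\begin{corollaryA}\label{corA:threshold}
Let $m=m(n)$. Then $c_m(n)=o(n)$ if and only if $m(n)\to\infty$.
\end{corollaryA}

The lower bound in \cite{BBKP15} uses a potential function to which every cop contributes according to its distance from the robber. With linearly many cops on an expander, the distant cops make such a sum too large. Our robber instead plays from an outdated \emph{snapshot} of the cops' positions. He stays in a large expanding subgraph far from the snapshot, and his potential counts only the $O(\log n)$ vertices that cops have entered since it was taken. Within $O(\log n)$ turns he reaches the subgraph belonging to a newer snapshot, and can then forget the old one. He moves in blocks of turns during which he ignores the cops, as in the meta-stages of Appenzeller and Klinge \cite{AK25}, whose term we adopt. Pruning an expander after deleting vertices is a standard device for fault-tolerant networks, see \cite{Upf94, SW19}.

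For the upper bound, we compare two independent copies of a random robber and let each try to catch the other. The proof does not use \cite{Erd26}, and for the unrestricted game it gives a weaker exponent. We do not determine the correct power of $m$ in Theorem \ref{thmA:tradeoff}.

\medskip
\textbf{Outline.}
Section \ref{sec:def} fixes the rules and the notation. In Section \ref{sec:snapshots} we prove a general criterion for the robber to win. Section \ref{sec:applications} applies it to obtain all our lower bounds. The upper bound is proved in Section \ref{sec:upper}, and Section \ref{sec:exponent} discusses the remaining gap.

\section{Cop numbers with few moving cops}\label{sec:def}

Let $G=(V,E)$ be a finite connected simple graph on $n$ vertices. The cops choose their starting vertices, which need not be distinct, and then the robber chooses his. The two sides alternate, cops first. In a cop turn, at most $m$ cops each move along one edge. In a robber turn, the robber moves along an edge or stays. The cops win if a cop ever shares a vertex with the robber. The least number of cops that can force a win is $c_m(G)$. Cops placed on a dominating set win in one move, so for $n\geq2$,
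\[
c(G)\leq c_{m+1}(G)\leq c_m(G)\leq n/2 .
\]

A \emph{position} records the locations of all players at a time when the robber is free and about to move. A \emph{round} is a robber turn followed by a cop turn. A \emph{meta-stage} is a block of one or more consecutive rounds.

We write $N(v)$ and $N[v]$ for the open and closed neighborhoods, $B(v,r)$ for the closed ball, and $e(S,S')$ for the number of edges between disjoint sets $S$ and $S'$. The graph has \emph{edge expansion at least $h$} if $e(S,V\setminus S)\geq h|S|$ whenever $|S|\leq n/2$. We use two standard facts, see \cite{Moh89, HLW06}.
\begin{itemize}
\item (Cheeger's inequality.) If a graph has maximum degree at most $\Delta$ and edge expansion at least $h$, then the second smallest eigenvalue of its Laplacian is at least $h^2/(2\Delta)$.
\item (Mixing lemma.) If $G$ is $d$-regular and all adjacency eigenvalues other than the largest have absolute value at most $\eta d$, then every non-empty set $S$ induces a subgraph of average degree at most $(|S|/n+\eta)d$.
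\end{itemize}

A \emph{kernel} is a symmetric non-negative $V\times V$ matrix $P$ with row sums at most $1$. We write $P(v,A)=\sum_{u\in A}P(v,u)$. Norms of functions on $V$ refer to counting measure. A kernel does not increase $\|\cdot\|_1$ or $\|\cdot\|_\infty$.

\section{Playing from snapshots}\label{sec:snapshots}

In the following theorem, $C$ is a snapshot and $H_C$ is the region used by the robber. The kernel $P_C$ describes his options for one meta-stage, and $f_z$ measures the danger from a cop that has recently entered $z$.

\begin{theorem}[Snapshot theorem]\label{thm:snapshot}
Consider the game with $N$ cops, at most $m$ of which move per turn, on a graph with $n\geq4$ vertices. Let $0<p,\delta<1$ and $M\geq m$, and put
\[
\beta=8/p,\qquad T=\lceil\log_2 n\rceil,\qquad J=\lceil\log_2T\rceil .
\]
Suppose we are given a class of positions called \emph{good}, a function $f_z\colon V\to[0,\infty)$ for each $z\in V$, and a set $H_C\subseteq V$ and a kernel $P_C$ for each $C\subseteq V$ with $|C|\leq N$, such that the following hold.
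\begin{enumerate}
\item We have $|V\setminus H_C|\leq\delta n$. If the cops start on $C$ and the robber starts in $H_C$, then the first cop turn leads to a good position.
\item If $|A|\leq\delta n$, then at most $|A|/2$ vertices $v$ satisfy $P_C(v,A)>p/2$.
\item For $0\leq j\leq J$, every product $\Pi$ of $j$ of the given kernels satisfies
\[
\|\Pi f_z\|_\infty\leq \frac{(2\beta)^{-j}}{4M}\qquad\text{for all }z\in V.
\]
\item Suppose that in a good position the robber is at $v\in H_C$ and all cops are in $C\cup Z$, where $\sum_{z\in Z}f_z(v)\leq1$. Then there is $X\subseteq H_C$ with $P_C(v,X)\geq p$ such that, for every $u\in X$, the robber can force a good position with himself at $u$ by a meta-stage containing at most $M$ individual cop moves.
\end{enumerate}
Then $c_m(G)>N$.
\end{theorem}

\begin{proof}
Number the meta-stages $t=0,1,2,\dots$, starting after the first cop turn. \emph{Epoch $k$} consists of those with $kT\leq t<(k+1)T$. Let $C_0=C_1$ be the set of starting vertices of the cops. For $k\geq2$, let $C_k$ be the set they occupy at the start of epoch $k-1$. Thus the robber knows both $C_k$ and $C_{k+1}$ throughout epoch $k$.

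For $t$ in epoch $k$, put $P_t=P_{C_k}$. Let $Z_t$ be the set of vertices entered by cops after the snapshot $C_k$ was taken and before meta-stage $t$. At the start of meta-stage $t$ all cops are in $C_k\cup Z_t$, and
\[
|Z_0|\leq M,\qquad |Z_t|\leq 2TM,\qquad |Z_{t+1}\setminus Z_t|\leq M .
\]
Define the weights
\[
\varphi_{t,z}=\sum_{j=0}^{J-1}\beta^j\,P_tP_{t+1}\cdots P_{t+j-1}f_z .
\]
As $J\leq T$, the robber knows $\varphi_{t,z}$ and $\varphi_{t+1,z}$ at the start of meta-stage $t$. By (3) and $2^J\geq T$, we have the pointwise bounds
\begin{equation}\label{eq:weights}
f_z\leq\varphi_{t,z}\leq\frac1{2M}
\qquad\text{and}\qquad
\beta\,P_t\varphi_{t+1,z}\leq\varphi_{t,z}+\frac1{4TM}.
\end{equation}

At the start of epoch $k$ the robber computes the sets
\[
D_0=V\setminus H_{C_{k+1}},\qquad D_{i+1}=\{v\colon P_{C_k}(v,D_i)>p/2\}.
\]
By (1) and (2), $|D_i|\leq2^{-i}\delta n$, so $D_T$ is empty. We show that he can maintain the following invariant. At the start of meta-stage $t=kT+i$, with $0\leq i<T$, the position is good and his location $v$ satisfies
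\[
v\in H_{C_k}\setminus D_{T-i}\qquad\text{and}\qquad\sum_{z\in Z_t}\varphi_{t,z}(v)\leq1 .
\]
He starts anywhere in $H_{C_0}$. The invariant then holds for $t=0$ by (1) and \eqref{eq:weights}.

Suppose it holds for $t$. Since $f_z\leq\varphi_{t,z}$, condition (4) provides a set $X\subseteq H_{C_k}$. As $v\notin D_{T-i}$, the set $X'=X\setminus D_{T-i-1}$ satisfies $P_t(v,X')\geq p/2$. By \eqref{eq:weights},
\[
\sum_uP_t(v,u)\sum_{z\in Z_t}\varphi_{t+1,z}(u)\leq\frac1\beta\Bigl(1+\frac{|Z_t|}{4TM}\Bigr)\leq\frac2\beta=\frac p4 .
\]
Hence some $u\in X'$ has $\sum_{z\in Z_t}\varphi_{t+1,z}(u)\leq1/2$. The robber moves to $u$ and reaches a good position. The at most $M$ vertices of $Z_{t+1}\setminus Z_t$ add at most $1/2$ to this sum. If $i<T-1$, this gives the invariant for $t+1$. If $i=T-1$, then $u\notin D_0$ means that $u\in H_{C_{k+1}}$. The set $D_T$ of the new epoch is empty, so the invariant holds in this case too. The robber is therefore never caught.
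\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Expanders with few short cycles}

\begin{theorem}\label{thm:expander}
For all $\Delta\geq2$ and $h>0$ there is a constant $K$ with the following property. Let $m\geq1$ and $\varepsilon=(2m)^{-K}$. Let $G$ be a graph on $n$ vertices with degrees between $2$ and $\Delta$ and edge expansion at least $h$. If at most $\varepsilon n$ vertices lie on cycles of length at most $K\log_2(2m)$, then $c_m(G)>\varepsilon n$.
\end{theorem}

\begin{proof}
We apply Theorem \ref{thm:snapshot} with $N=\lfloor\varepsilon n\rfloor$. We may assume that $h\leq1$. We may also assume that $N\geq1$, so that $n\geq(2m)^K$.

\emph{Constants.}
Put $\lambda=1-h^2/(16\Delta^2)$. Choose integers $j_0,j_1,a\geq2$ with
\[
\frac{2\lambda^{j_0}}{1-\lambda}\leq\frac12,\qquad \lambda^{j_1/2}\Delta^4\leq1,\qquad\lambda^{a-1}\Delta\leq1 ,
\]
and set
\[
p=\tfrac14(2\Delta)^{-j_0},\qquad\beta=8/p,\qquad\delta=\min\{h/(8\Delta),\,p^2/128\}.
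\]
These numbers depend only on $\Delta$ and $h$. Next choose an integer $k\geq j_0$ with $k=O(\log(2m))$ such that, with $L=ak$ and $M=mL$,
\begin{equation}\label{eq:kappa}
\kappa:=\frac{4\lambda^k}{p(1-\lambda)}\leq\frac{(2\beta)^{-j_1}}{8M}.
\end{equation}
In particular $\lambda^{L/2}\leq\lambda^k\leq p/16=1/(2\beta)$. The numbers $\Delta^L$ and $\lambda^{-L}$ are bounded by fixed powers of $2m$, and $(2\beta)^J$ is bounded by a polynomial in $\log n$. So for large $K$ we have $n\geq 4$ and
\begin{equation}\label{eq:K}
6L+1\leq K\log_2(2m),\quad \frac{4\varepsilon\Delta^{3L+2}}{h}\leq\delta,\quad\frac2n\leq\lambda^L,\quad\frac{3\Delta^{4L}}{\sqrt n}\leq(2\beta)^{-J}.
\end{equation}

\emph{The sets $H_C$.}
Let $|C|\leq N$. Let $C^+$ consist of the vertices within distance $3L$ of $C$ or of a cycle of length at most $6L+1$. Then $|C^+|\leq2\varepsilon n\Delta^{3L+1}\leq n/2$. Among the sets $D\supseteq C^+$ with $|D|\leq n/2$, choose one minimizing
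\[
e(D,V\setminus D)-\tfrac h2|D| ,
\]
and put $H=H_C=V\setminus D$. The minimum is at least $\frac h2|D|$ by expansion, and at most $\Delta|C^+|$ by comparison with $C^+$. So $|D|\leq\delta n$ by \eqref{eq:K}.

If $S\subseteq H$ and $|S|\leq n/4$, then comparing $D$ with $D\cup S$ gives
\begin{equation}\label{eq:core}
e(S,H\setminus S)\geq e(S,D)+\tfrac h2|S| .
\end{equation}
If $n/4<|S|\leq|H|/2$, then $e(S,H\setminus S)\geq h|S|-\Delta\delta n\geq\frac h2|S|$. Thus $G[H]$ has edge expansion at least $h/2$. By \eqref{eq:core} for singletons, every vertex of $H$ has more than half of its neighbors in $H$. Hence $G[H]$ has minimum degree at least $2$.

\emph{The kernels $P_C$.}
Let $W$ be the random walk on $H$ that moves to each neighbor in $H$ with probability $1/(2\Delta)$ and otherwise stays. By Cheeger's inequality, its eigenvalues on the orthogonal complement of the constants lie in $[0,\lambda]$. Let $P_C$ be $W^L$, extended by zero. As $|H|\geq n/2$, we get
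\begin{align}
W^i(x,y)&\leq\lambda^i+2/n\leq2\lambda^i\qquad(0\leq i\leq L),\label{eq:heat}\\
\|P_Cf\|_2&\leq\lambda^L\|f\|_2+\sqrt{2/n}\,\|f\|_1 .\label{eq:l2}
\end{align}

Put $f_z=\kappa\one_{B(z,3L)}$. Call a position with the robber at $v$ \emph{good} if $v$ has a neighbor $b$ such that every cop $z$ with $d(v,z)\leq L$ satisfies $d(b,z)<d(v,z)$. In words, all nearby cops are behind the robber. We now check the four conditions.

(1) A robber starting in $H_C$ is at distance more than $3L$ from $C$. After one cop turn there is no cop within distance $L$ of him.

(2) If $|A|\leq\delta n$, then \eqref{eq:l2} gives $\|P_C\one_A\|_2\leq(\lambda^L+\sqrt{2\delta})\sqrt{|A|}\leq\frac p4\sqrt{|A|}$. So $P_C\one_A$ exceeds $p/2$ at no more than $|A|/4$ vertices.

(3) Let $\Pi$ be a product of $j\leq J$ kernels. Both $\|f_z\|_1$ and $\|f_z\|_2$ are at most $\kappa\Delta^{4L}$. If $j\geq j_1$, iterating \eqref{eq:l2} gives
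\[
\|\Pi f_z\|_\infty\leq\|\Pi f_z\|_2\leq\kappa\Delta^{4L}\bigl(\lambda^{jL}+3/\sqrt n\bigr)\leq\kappa\bigl(\lambda^{jL/2}+(2\beta)^{-J}\bigr)\leq2\kappa(2\beta)^{-j}.
\]
If $j<j_1$, we use $\|\Pi f_z\|_\infty\leq\kappa$. In both cases the norm is at most $2\kappa(2\beta)^{j_1-j}$, which suffices by \eqref{eq:kappa}.

(4) Consider a position as in (4), with the robber at $v\in H$ and with $b$ as above. As $v\notin C^+$, the ball $B(v,3L)$ induces a tree, which we root at $v$. All cops in this tree stand on vertices of $Z$, so they occupy at most $1/\kappa$ vertices. For each such vertex $z$ with $d(v,z)>L$, let $x_z$ be its ancestor at depth $k$. Let $X$ be the set of $u\in H$ with $k\leq d(v,u)\leq L$ such that the geodesic from $v$ to $u$ avoids $b$ and all the $x_z$.

To estimate $P_C(v,X)$, run $W$ from $v$ for $L$ steps. As $G[H]$ has minimum degree at least $2$, it contains a path of length $j_0$ from $v$ that avoids $b$. The walk begins by following this path with probability $(2\Delta)^{-j_0}=4p$. By \eqref{eq:heat}, it then returns to $v$ with conditional probability at most $\sum_{i\geq j_0}2\lambda^i\leq1/2$. So it ends outside the branch of $b$ with probability at least $2p$. It ends at depth less than $k$ with probability at most $2\Delta^k\lambda^L\leq2\lambda^k\leq p/2$. It visits a given $x_z$ with probability at most $\sum_{i\geq k}2\lambda^i=\kappa p/2$. Hence $P_C(v,X)\geq2p-p/2-p/2=p$.

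Let $u\in X$. The meta-stage consists of the robber following the geodesic $v=v_0,v_1,\dots,v_\ell=u$, during which the cops make at most $m\ell\leq M$ moves. A path of length at most $2L$ from any $v_i$ stays in the tree. Let $z$ be the location of a cop at the start of the meta-stage. If $z$ is outside the tree, then $d(v_i,z)>2L$ for all $i$. Otherwise let $o$ be the length of the common part of the geodesics from $v$ to $u$ and to $z$. We have $o=0$ if $d(v,z)\leq L$, and $o<k\leq L/2$ if $d(v,z)>L$. In both cases $o<\ell$ and $d(v,z)>2o$. The distance from $v_i$ to $z$ in the tree is therefore at least $i+d(v,z)-2o>i$. So $d(v_i,z)>i$ for every cop, and the robber is not caught.

Finally, suppose the cop from $z$ ends the meta-stage within distance $L$ of $u$. His whole walk then lies in $B(u,2L)$, hence in the tree, and it avoids $u$ because $d(u,z)>\ell$. Since $o<\ell$, it starts in the branch at $u$ containing $v_{\ell-1}$, so it also ends there. The new position is thus good, with $b=v_{\ell-1}$.
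\end{proof}

\begin{corollary}\label{cor:random}
For fixed $d\geq3$ and $m\geq1$, a uniformly random $d$-regular graph $G$ on $n$ vertices satisfies $c_m(G)=\Theta(n)$ with probability tending to $1$.
\end{corollary}

\begin{proof}
With probability tending to $1$, the edge expansion of $G$ is at least a positive constant \cite{Bol88}, and $G$ has $o(n)$ cycles of any fixed length \cite{Bol80}.
\end{proof}

\begin{remark}
Lazy cop numbers are $O(\sqrt{(g+1)n})$ for graphs of genus $g$ \cite{BBKP16}, and $O(t\sqrt{n\log n})$ for graphs excluding an induced minor on $t$ vertices \cite{FKLL26}. A cubic graph has genus $O(n)$ and no $K_t$ minor for some $t=O(\sqrt n)$. By Corollary \ref{cor:random}, the first bound is attained for $g=\Theta(n)$, and the second is attained up to a factor $O(\sqrt{\log n})$ for $t=\Theta(\sqrt n)$.
\end{remark}

\subsection{Many moving cops}

If the degree is a large multiple of $m$, a single round can serve as a meta-stage.

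\begin{theorem}\label{thm:dense}
For every $\varepsilon>0$ there is a constant $K$ such that $c_m(n)\geq n/(Km)$ for $1\leq m\leq n^{1/2-\varepsilon}$.
\end{theorem}

\begin{proof}
Let $d=K_0m$, where $K_0$ is a large even integer depending only on $\varepsilon$. We may assume that $n$ is large. With probability tending to $1$, the non-trivial adjacency eigenvalues of a random $d$-regular graph have absolute value at most $A_0\sqrt d$, where $A_0$ is an absolute constant \cite{CGJ18}. For fixed $j$, any $j$ given edges are present with probability $O((d/n)^j)$ \cite{McK81}. So for a fixed integer $s>1/\varepsilon$, the expected number of copies of $K_{2,s}$ is $O(n^2(d^2/n)^s)=o(1)$. Fix a $d$-regular graph $G$ with this eigenvalue bound and without $K_{2,s}$. For large $K_0$ we have $\eta:=A_0/\sqrt d\leq1/64$, and in particular $G$ is connected.

We apply Theorem \ref{thm:snapshot} with
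\[
p=1/4,\qquad\beta=32,\qquad\delta=2^{-10},\qquad M=m,\qquad N=\lfloor\delta n/(4d)\rfloor .
\]
All positions are good, and every $P_C$ is the kernel $P$ of the simple random walk on $G$. Put $f_z(z)=0$ and $f_z(v)=4|N(v)\cap N[z]|/d$ for $v\neq z$.

Given $C$, start from $N[C]$, which has at most $\delta n/2$ vertices, and keep adding vertices that have at least $d/2$ neighbors in the current set. The set cannot double in size: at that moment it would induce average degree at least $d/2>(\delta+\eta)d$, contradicting the mixing lemma. Let $H_C$ be the complement of the final set. Then (1) holds.

For $|A|\leq\delta n$ we have $\|P\one_A\|_2\leq(\eta+\sqrt\delta)\sqrt{|A|}\leq\frac p4\sqrt{|A|}$, which gives (2).

For (3), note that $\|f_z\|_\infty\leq4s/d$ and $\|f_z\|_1\leq8d$, so $\|f_z\|_2\leq\sqrt{32s}$. The first bound settles $j\leq2$ when $K_0$ is large. For $3\leq j\leq J$,
\[
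\|P^jf_z\|_\infty\leq\eta^j\|f_z\|_2+\frac{\|f_z\|_1}n\leq\frac{A_0^2\sqrt{32s}}{d}\,64^{2-j}+\frac{8d}n .
\]
The first term is at most $64^{-j}/(8m)$ when $K_0$ is large. So is the second when $n$ is large, because $64^J=O(\log^6n)$ and $dm=O(n^{1-2\varepsilon})$.

For (4), let $X$ be the set of neighbors of $v$ in $H_C$ that lie in no $N[z]$ with $z\in Z\setminus\{v\}$. Then $P(v,X)\geq1/2-1/4$. There is no cop at $v$, so no cop is on or adjacent to a vertex of $X$. The robber can therefore step to any vertex of $X$ and survive the round.

We conclude that $c_m(G)\geq N+1>\delta n/(4K_0m)$.
\end{proof}

\section{An upper bound for all graphs}\label{sec:upper}

The cops will wait at fixed vertices and make a single attack of bounded length, in which few of them move. We first construct a fractional version of this attack.

\subsection{Fractional attacks}

Fix a non-empty set $U\subseteq V$ and an integer $T\geq1$. Walks are now allowed to pause. Let $\Omega$ be the set of walks $\gamma=(\gamma_0,\dots,\gamma_T)$ in $G[U]$. A \emph{plan} assigns to each $\gamma\in\Omega$ a walk $(x_0,\dots,x_T)$ in $G$, such that $x_0$ does not depend on $\gamma$ and $x_t$ depends only on $\gamma_0,\dots,\gamma_t$. The plan is \emph{active} on $\gamma$ if this walk is not constant, and it \emph{catches} $\gamma$ if $x_T=\gamma_T$. There are finitely many plans.

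\begin{proposition}\label{prop:fractional}
For $0<\theta\leq1$ there are a measure $\mu$ on the set of plans and sets $R(v)\subseteq U$, for $v\in U$, with $|R(v)|\leq32/\theta^2$, such that
\begin{enumerate}
\item[(a)] the total mass of $\mu$ is at most $12\theta Tn$;
\item[(b)] for every $\gamma\in\Omega$, the plans active on $\gamma$ have mass at most $8/\theta$;
\item[(c)] if $\gamma\in\Omega$ and $\gamma_T\notin R(\gamma_0)$, the plans catching $\gamma$ have mass at least $1/16$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the pairs $(\mu,y)$ in which $\mu$ satisfies (a) and (b), and $y\colon U\times U\to[0,\infty)$ satisfies $\sum_uy(v,u)\leq2/\theta^2$ for all $v$. They form a compact convex set, on which
\[
F(\gamma)=y(\gamma_0,\gamma_T)+\mu(\text{plans catching }\gamma)
\]
depends linearly. We show that for every probability measure $\rho$ on $\Omega$ some pair has $\mathbb E_\rho F\geq1/8$. By the minimax theorem, some pair then has $F(\gamma)\geq1/8$ for all $\gamma$, and we can take $R(v)=\{u\colon y(v,u)\geq1/16\}$.

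\emph{Two walkers.}
Fix $\rho$. A \emph{prefix} is an initial segment $a$ of a walk in the support of $\rho$. Write $|a|$ for its number of steps, $\rho(a)$ for its probability, and $w_a$ for the conditional distribution of $\gamma_T$ given $a$. A \emph{state} is a pair $(a,b)$ of prefixes with $|b|-|a|\in\{0,1\}$, and its \emph{level} is $|a|+|b|$. To reach the next level we extend $b$ by one step if $|a|=|b|$, and we extend $a$ otherwise. A pair of walks in the support passes through exactly one state at each level $0,\dots,2T$.

We define two values $X$ and $Y$ by backward induction. At level $2T$, both are $1$ if $a$ and $b$ end at the same vertex, and both are $0$ otherwise. If $a$ is to be extended next, put
\[
X(a,b)=\max_{a'}X(a',b),\qquad Y(a,b)=\sum_{a'}\frac{\rho(a')}{\rho(a)}\,Y(a',b),
\]
where $a'$ runs over the prefixes extending $a$ by one step. If $b$ is to be extended next, let $X$ be the corresponding average and $Y$ the maximum. Thus a cop who controls the first walk and always picks a maximizing step meets a random second walk at time $T$ with probability $X$. The value $Y$ has the same meaning with the roles exchanged. We claim that
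\begin{equation}\label{eq:product}
X(a,b)\,Y(a,b)\geq\sum_uw_a(u)w_b(u).
\end{equation}
Equality holds at level $2T$. If $a$ is to be extended next, then by induction
\[
X(a,b)\,Y(a,b)\geq\sum_{a'}\frac{\rho(a')}{\rho(a)}X(a',b)\,Y(a',b)\geq\sum_{a'}\frac{\rho(a')}{\rho(a)}\sum_uw_{a'}(u)w_b(u),
\]
which is the right side of \eqref{eq:product}. The other case is symmetric.

\emph{Useful states.}
Let $\pi$ be the distribution of $\gamma_T$ and let $U'=\{u\colon\pi(u)\geq1/(4n)\}$. Define a measure $Q$ on $\Omega\times\Omega$ by $Q(\gamma,\gamma')=\rho(\gamma)\rho(\gamma')/\pi(u)$ if both walks end at the same vertex $u\in U'$, and $Q(\gamma,\gamma')=0$ otherwise. Its total mass is $\pi(U')\geq3/4$, and both of its marginals are at most $\rho$. The pairs passing through a state $(a,b)$ have mass $Q(a,b)=\rho(a)\rho(b)q(a,b)$, where by \eqref{eq:product}
\begin{equation}\label{eq:q}
q(a,b):=\sum_{u\in U'}\frac{w_a(u)w_b(u)}{\pi(u)}\leq4n\,X(a,b)\,Y(a,b).
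\end{equation}

Call a state \emph{$X$-useful} if $X\geq\theta$ and $q\leq4n\theta X$, and define \emph{$Y$-useful} likewise. By \eqref{eq:q}, a state at which exactly one of $X,Y$ is at least $\theta$ is useful. Consider a pair in the support of $Q$ that passes through no useful state. At level $2T$ both values are $1$. If both are at least $\theta$ at some level, then at the preceding level the one defined as a maximum is at least $\theta$, and hence so is the other. Thus $X\geq\theta$ at level $0$. As that state is not useful, it satisfies $q>4n\theta^2$.

Since $Q$ has mass at least $3/4$, one of the following cases occurs.

\emph{Case 1: the states at level $0$ with $q>4n\theta^2$ have $Q$-mass at least $1/4$.}
For such a state, the vertices $u$ with $w_b(u)<\theta^2/2$ contribute at most $2n\theta^2<q/2$ to $q$. As the second marginal of $Q$ is at most $\rho$, the event $w_{\gamma_0}(\gamma_T)\geq\theta^2/2$ has $\rho$-probability at least $1/8$. Take $\mu=0$. Put $y(v,u)=1$ if $v$ is a prefix and $w_v(u)\geq\theta^2/2$, and $y(v,u)=0$ otherwise.

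\emph{Case 2: the pairs passing through an $X$-useful state have $Q$-mass at least $1/4$.}
Let $\mathcal S$ be the set of $X$-useful states not preceded by another $X$-useful state. Each pair passes through at most one of them, so $1/4\leq\sum_{\mathcal S}Q(a,b)\leq1$. For $(a,b)\in\mathcal S$ put
\[
\nu(a,b)=\frac{\rho(a)\,q(a,b)}{X(a,b)}\leq4n\theta\rho(a).
\]
The \emph{load} of a walk $\gamma$ is the sum of $\nu(a,b)$ over the states in $\mathcal S$ for which $\gamma$ extends $b$. Its expectation is $\sum_{\mathcal S}Q(a,b)/X(a,b)\leq1/\theta$, so it exceeds $8/\theta$ with probability at most $1/8$. Let $\mathcal S'$ consist of those $(a,b)\in\mathcal S$ for which $b$ extends to a walk of load at most $8/\theta$. The second marginal of $Q$ is at most $\rho$, so $\sum_{\mathcal S'}Q(a,b)\geq1/4-1/8$.

For each level $s$, each prefix $a$ with $|a|=\lfloor s/2\rfloor$ and each $\xi\in(0,4n\theta\rho(a)]$, consider the following plan. The cop waits at the last vertex of $a$ until time $|a|$. Let $b$ be the initial segment of the robber's walk with $s-|a|$ steps. If $(a,b)\in\mathcal S'$ and $\xi\leq\nu(a,b)$, the cop goes on to extend $a$ by maximizing steps for $X$, and stops if the robber's walk ceases to be a prefix. Otherwise he never moves. His $t$-th step uses at most $t$ steps of the robber, so this is indeed a plan.

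Let $\mu$ be the image of Lebesgue measure in $\xi$, summed over $s$ and $a$, and let $y=0$. The total mass is $4n\theta(2T+1)$, which gives (a). The mass active on $\gamma\in\Omega$ is at most the sum of $\nu(a,b)$ over the states in $\mathcal S'$ for which $\gamma$ extends $b$. The longest such $b$ extends to a walk of load at most $8/\theta$, and that load includes all these terms. This gives (b). Finally,
\[
\mathbb E_\rho F\geq\sum_{\mathcal S'}\rho(b)\,\nu(a,b)\,X(a,b)=\sum_{\mathcal S'}Q(a,b)\geq\frac18 .
\]

\emph{Case 3: the pairs passing through a $Y$-useful state have $Q$-mass at least $1/4$.}
We repeat Case 2 with the cop controlling the second walk. His prefix at level $s$ has $\lceil s/2\rceil$ steps, and his $t$-th step uses only $t-1$ steps of the robber. The estimates are unchanged.
\end{proof}

\subsection{From plans to cops}

We remove vertices of high degree, as in Frankl's bound \cite{Fra87}, together with small sets that are cheap to seal off. We then sample plans from $\mu$.

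\begin{theorem}\label{thm:upper}
There is $k_0$ such that for all integers $k\geq k_0$, every connected graph $G$ on $n$ vertices satisfies
\[
c_{k^7}(G)\leq15n/k+k^8 .
\]
In particular, $c_m(n)=O(n/m^{1/7})$ for $1\leq m\leq\sqrt n$.
\end{theorem}

\begin{proof}
\emph{Guards.}
Start with $U=V$ and apply the following operations for as long as possible.
\begin{itemize}
\item If $v\in U$ has at least $k$ neighbors in $U$, place a guard on $v$ and delete $N[v]$ from $U$.
\item If a non-empty set $S\subseteq U$ with $|S|\leq k^8$ has at most $|S|/k$ neighbors in $U\setminus S$, place a guard on each of these neighbors, and delete them and $S$ from $U$. We call $S$ a \emph{pocket}.
\end{itemize}
This uses at most $n/k$ guards. A guard moves only to capture an adjacent robber. Every deleted vertex that is not in a pocket is on or next to a guard, and no edge joins a pocket to another pocket or to the final set $U$. So a robber in a pocket cannot safely leave it, and $k^8$ spare cops catch him by filling it one at a time. We may therefore assume that the robber always stays in $U$.

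\emph{Depots.}
In $G[U]$, a ball with at most $k^8$ vertices grows by a factor of more than $1+1/k$ when its radius increases by one. Hence, for $k\geq9$, all balls of radius $r=\lceil9k\ln k\rceil$ have more than $k^8$ vertices. Put $T=2r$, and choose a maximal set of \emph{depots} in $U$ at pairwise distance more than $T$ in $G[U]$. There are at most $n/k^8$ depots, and every vertex of $U$ is within distance $T$ of one. Place $k^7$ cops on each depot. This uses at most $n/k$ cops.

\emph{Sampled cops.}
Apply Proposition \ref{prop:fractional} with
\[
\Lambda=16(T+2)\ln k\qquad\text{and}\qquad\theta=1/(k\Lambda T).
\]
Independently for each plan $\sigma$, place on its starting vertex a Poisson number of cops with mean $\Lambda\mu(\sigma)$, and assign $\sigma$ to them. The expected number of these cops is at most $12n/k$.

Say that $\gamma\in\Omega$ \emph{fails} if more than $24\Lambda/\theta$ sampled cops are active on it, or if $\gamma_T\notin R(\gamma_0)$ and no sampled cop catches it. A Poisson variable with mean at most $x$ exceeds $3x$ with probability at most $e^{-x}$. By (b) and (c), a given walk therefore fails with probability at most
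\[
e^{-8\Lambda/\theta}+e^{-\Lambda/16}\leq2k^{-T-2}.
\]
All degrees in $G[U]$ are less than $k$, so at most $k^T$ walks start at any vertex. The expected number of vertices at which a failing walk starts is thus at most $2n/k^2\leq n/k$. Fix an outcome in which these vertices and the sampled cops together number at most $13n/k$, and place one more cop on each such vertex.

\emph{The attack.}
We have placed at most $15n/k+k^8$ cops. The robber chooses an unoccupied vertex $\gamma_0\in U$, so no walk from $\gamma_0$ fails. The cops pass their first turn. In the next $T$ rounds, the sampled cops follow their plans, and for each $u\in R(\gamma_0)$ one cop walks from a nearest depot to $u$. The number of cops that move is at most
\[
24\Lambda/\theta+32/\theta^2=O(k^6\ln^6k),
\]
which is at most $k^7$ for large $k$. In particular, no depot runs out of cops. After round $T$ there is a cop on the robber's vertex $\gamma_T$, either because $\gamma_T\in R(\gamma_0)$ or because a sampled cop catches $\gamma$.

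For the last assertion take $k=\lfloor m^{1/7}\rfloor$. Then $k^9\leq n$, so $c_m(n)\leq16n/k$ if $k\geq k_0$. If $k<k_0$, the bound $c_m(n)\leq n$ suffices.
\end{proof}

\section{The exponent of $m$}\label{sec:exponent}

Theorem \ref{thmA:tradeoff} gives the order of $c_m(n)$ for bounded $m$. For growing $m$ it leaves the exponent between $1/7$ and $1$. In Proposition \ref{prop:fractional}, a moving mass of order $1/\theta$ goes with a density of order $\theta T$. Sampling costs a further factor $\Lambda$, and the sets $R(v)$ have size of order $1/\theta^2$. We expect that these losses come from the method.

\begin{conjecture}
For every $\varepsilon>0$ we have $c_m(n)=O(n/m^{1-\varepsilon})$, uniformly for $1\leq m\leq\sqrt n$.
\end{conjecture}

The case $m=\lfloor\sqrt n\rfloor$ would imply Meyniel's conjecture up to a factor $n^{o(1)}$.

\end{document}
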